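\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{nt}{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\dc}{\mathbb{C}}
\newcommand{\dz}{\mathbb{Z}}
\newcommand{\ad}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\Vect}{\mathrm{Vect}^{\rm fin}_{\dc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\title{Irreducible categorical representations and the Langlands correspondence for two-dimensional local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

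\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a two-dimensional local field. We classify the irreducible smooth categorical representations of $GL_d(K)$ that embed into a category induced from a central extension of an arbitrary subgroup. We show that Osipov's categorical principal series has, up to equivalence, exactly one irreducible subquotient with a non-zero exact functor to finite-dimensional vector spaces. A character identity then attaches to every sum of $n$ characters of the Weil group, with arbitrary ramification, a finite packet of irreducible representations of $GL_{2n}(K)$, and we determine these packets. Osipov's hypothesis on spherical actions fails for every $n$ if sphericity is expressed by the existence of equivariant objects. We prove a corrected form of it.
\end{abstract}

\section{Introduction}

According to a proposal of M.~Kapranov~\cite{K}, an $n$-dimensional Galois representation of a two-dimensional local field $K$ should correspond to an action of $GL_{2n}(K)$ on a category. For $n=1$ this is a reformulation of two-dimensional class field theory, since a character of $K_2(K)$ gives a central extension of $GL_2(K)$.

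For general $n$, D.\,V.~Osipov~\cite{O1} constructed a categorical principal series $\VV_a$ from an ordered list $(q^{-a_1},\dots,q^{-a_n})$ of Frobenius eigenvalues. He proved in~\cite[Theorem~2]{O1} that the action on $\VV_a$ is smooth, that $\VV_a$ has a spherical object, and that for $n=1$ it contains Kapranov's action. To obtain a correspondence one still has to find an irreducible constituent of $\VV_a$, to see how it depends on $a$, and to characterize the actions so obtained. On the last point Osipov proposed the hypothesis that every smooth spherical action is a subquotient of some $\VV_a$, leaving the definition of ``spherical'' open~\cite[\S4.4]{O1}.

Tamely ramified central extensions were later constructed in~\cite{O2}. Recently X.~Ma and J.~Zhu~\cite{MZ} built a principal series for $GL_n\times GL_n$, with a spherical object and an inner product. As far as we know, the three questions above have remained open. Representations of these groups in pro-vector spaces, as in~\cite{GaK}, form a different theory.

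In this paper we answer the three questions. The main tool is a classification of the irreducible actions of $GL_d(K)$ which are \emph{realizable}, that is, which embed into a category induced from a central extension of some subgroup. No condition is put on the subgroup or on the extension. It turns out that irreducibility alone forces the action to come from a subgroup which is almost parabolic.

Two features of the answer differ from the one-dimensional theory. The irreducible constituent of $\VV_a$ remembers the order of the eigenvalues, so that a Galois representation corresponds to a packet of actions. Moreover, for $n\ge2$ the trivial action does not occur in any $\VV_a$. As in~\cite{O1}, the Weil group is a subgroup of $\mathrm{Gal}(K^{\rm ab}/K)$. We allow arbitrary ramification, but we do not treat irreducible Galois representations of dimension greater than one.

The paper is organized as follows.

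In \S\ref{s2} we describe induced categories and reduce the study of their subquotients to certain categories $\Ss_m(\wt H)$.

In \S\ref{s3} we find when $\Ss_m(\wt H)$ is irreducible. Theorem~\ref{t1} classifies the irreducible realizable actions.

In \S\ref{s4} we turn to the principal series. Theorem~\ref{t2} gives its irreducible constituent and shows that the constituent determines the ordered parameter. Theorem~\ref{t3} establishes the correspondence by means of characters. Theorem~\ref{t4} gives the counterexamples to Osipov's hypothesis and its corrected form.

\section{Induced categories}\label{s2}

\subsection{Notation and conventions}

Let $v$ be the rank one valuation of $K$, with ring $\oo$, local parameter $t$ and residue field $\bar K$. All topological terms refer to $v$, unless the Zariski topology is named. In \S\S\ref{s2}--\ref{s3} we use only that $K$ is complete, that $\bar K$ is infinite, and that $K$ has the cardinality of the continuum.

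Put $G=GL_d(K)$, $C_0=GL_d(\oo)$ and $C_m=1+t^mM_d(\oo)$ for $m\ge1$. For a subgroup $H\subset G$ put $H_m=H\cap C_m$. Let $T$, $B$, $U$ be the diagonal, upper triangular and upper unitriangular subgroups. With $e_{ij}$ the matrix units, put $u_{ij}(x)=1+xe_{ij}$ and $\delta_i(s)=1+(s-1)e_{ii}$.

A standard parabolic subgroup is written $Q=LN\supset B$, where $L$ is block diagonal and $N$ is the unipotent radical. The case $Q=G$ is allowed. Let $N^-$ be the transpose of $N$. Let $Q'\subset Q$ consist of the matrices whose diagonal blocks all have determinant $1$.

\begin{lem}\label{l1}
Let $m\ge1$. Every $g\in Q'_{2m}$ is a product of matrices $u_{ij}(x)\in Q$ with $x\in t^m\oo$. The sequence of pairs $(i,j)$ does not depend on $g$, and each $x$ is a fixed polynomial over $K$ in the entries of $g$ and the inverses of its leading principal minors.

Suppose that a subgroup of $Q$ contains $Q'_m$ and, for each $i\ne j$, a diagonal matrix $a$ with $a_i\neq a_j$. Then each of its characters is trivial on $Q'_k$ for large $k$.
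\end{lem}
\begin{proof}
The first assertion follows from the Gauss decomposition and the identity
$$\diag(\Delta,\Delta^{-1})=u_{21}(-y/\Delta)\,u_{12}(x)\,u_{21}(y)\,u_{12}(-x/\Delta),$$
where $y=t^m$ and $x=(\Delta-1)/y$. The second follows from the first, since $[a,u_{ij}(x)]=u_{ij}((a_i/a_j-1)x)$.
\end{proof}

We use the terminology of~\cite[\S4]{O1} for actions of $G$ on $\dc$-linear abelian categories. A \emph{subrepresentation} is a fully faithful exact $G$-linear functor. We identify it with its essential image, which is a full $G$-stable subcategory closed under finite sums, kernels and cokernels, and hence under direct summands. A \emph{subquotient} is the quotient of a subrepresentation by a $G$-stable Serre subcategory. A non-zero action is \emph{irreducible} if it has no proper non-zero subrepresentation. An action is \emph{smooth} if every morphism underlies a morphism of $C_m$-equivariant objects for some $m$.

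\begin{defin}
A \emph{functional} on a category $\BB$ is a $\dc$-linear exact functor $\omega:\BB\to\Vect$.
\end{defin}

Suppose that $G$ acts on $\BB$ and $\End(\omega)=\dc$. The pairs formed by $\gamma\in G$ and an isomorphism $\omega\to\omega\circ\gamma$ then make up a central extension of the stabilizer of the isomorphism class of $\omega$. Central extensions have kernel $\dc^*$ unless another kernel is specified.

\subsection{The category $\VV(\wt H)$}

Let $H\subset G$ be any subgroup and $\wt H$ any central extension of $H$. An \emph{object of level $m$} is a family $E=(E(g))_{g\in G}$ of finite-dimensional spaces with two commuting actions:
\begin{itemize}
\item a left action $\wt h:E(g)\to E(hg)$ of $\wt H$, in which $\lambda\in\dc^*$ acts as multiplication by $\lambda$;
\item a right action $c:E(g)\to E(gc)$ of $C_m$.
\end{itemize}
An object is identified with its restrictions to higher levels. A morphism is a family of linear maps commuting with $\wt H$ and with some $C_k$. We obtain an abelian category $\VV(\wt H)$.

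The group $G$ acts on it strictly by $(\gamma E)(g)=E(g\gamma)$, where $c$ acts on $\gamma E$ as $\gamma^{-1}c\gamma$ acts on $E$. The right action gives isomorphisms $\theta_c:E\to cE$ for $c\in C_m$. They form an equivariant structure, so the action of $G$ is smooth. This is the construction of~\cite[\S4.3]{O1} for an arbitrary subgroup, with families on $G/C_m$ pulled back to $G$.

\begin{defin}
An action of $G$ is \emph{realizable} if it is $G$-equivalent to a subrepresentation of some $\VV(\wt H)$.
\end{defin}

\begin{nt}
For a finite group, every action on a finite-dimensional $2$-vector space is a sum of actions induced from central extensions of subgroups, see~\cite[\S7]{GK}. Likewise, an action of $G$ on a $2$-vector space $\prod_{x\in X}\Vect$ of any dimension permutes $X$, and the smooth part of the factor belonging to an orbit is a category $\VV(\wt H)$. This motivates the definition. Some restriction is needed: the trivial action on finite-dimensional vector spaces over any field extension of $\dc$ is smooth and irreducible.
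\end{nt}

\subsection{Germs and functionals}

The restriction of an object to a union of double cosets $HgC_k$ is a direct summand of it. An object of level $k$ supported on $HC_k$ amounts to a representation
\begin{equation}\label{mon}
w\longmapsto \wt h\,w\,h^{-1}\qquad(h\in H_k)
\end{equation}
of the preimage of $H_k$ on the space $E(1)$.

The category of \emph{germs} $\GG$ has the same objects as $\VV(\wt H)$, now written $[E]$. A morphism $[E]\to[F]$ is a linear map $E(1)\to F(1)$ that commutes with the operators~\eqref{mon} for some $k$. Equivalently, it is the fibre at $1$ of a morphism $E\to F$. The category $\GG$ is abelian, with kernels and cokernels computed on fibres. If $[E]\simeq[F]$, then the restrictions of $E$ and $F$ to $HC_k$ are isomorphic for large $k$.

A morphism that vanishes at $1$ vanishes on some $HC_k$, and so on the closure $\overline H$. Hence $\overline H$ acts on $\GG$.

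Let $R$ be the algebra of complex functions on $H\backslash G$ that are right invariant under some $C_k$. It acts naturally on all objects of $\VV(\wt H)$.

\begin{lem}\label{l2}
Every functional $\omega$ on a subrepresentation of $\VV(\wt H)$ is a direct sum of functionals $\omega^x$, $x\in\overline H\backslash G$, where $R$ acts on $\omega^x$ by evaluation at $x$. The component at the base point factors through germs.
\end{lem}
\begin{proof}
Every $f\in R$ is a multiple of $f^2$. So the finite-dimensional quotients of $R$ are reduced, and $\omega(E)$ is a sum of eigenspaces.

Let $\lambda:R\to\dc$ be an algebra homomorphism. Choose an injective function $f:H\backslash G/C_k\to\dc$. The function $f-\lambda(f)$ is not invertible, so it vanishes at exactly one double coset $Hg_kC_k$. It divides every function on $H\backslash G/C_k$ vanishing there. Hence on such functions $\lambda$ is evaluation at $g_k$. These double cosets are nested, so we can take $g_{k+1}\in g_kC_k$. Then $\lambda$ is evaluation at $\lim g_k$.

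Finally, the characteristic function of $HC_k$ acts as the identity on the component at the base point. For large $k$ it annihilates any given morphism that vanishes at $1$.
\end{proof}

\subsection{The categories $\Ss_m(\wt H)$}

Let $H$ be closed. A homomorphic section $\sigma:H_m\to\wt H$ is called \emph{invariant} if for every $\wt h\in\wt H$ there is $k$ such that
$$\wt h\,\sigma(c)\,\wt h^{-1}=\sigma(hch^{-1})\qquad\text{for all } c\in H_k.$$
The extension $\wt H$ is called \emph{smooth} if it has an invariant section for some $m$.

Fix such a section. Let $\one_m$ be the object of level $m$ supported on $HC_m$ whose fibre at $1$ is $\dc$, with trivial action~\eqref{mon} of $\sigma(H_m)$. Its germ $[\one]$ does not depend on $m$. Invariance of $\sigma$ means that $h[\one]\simeq[\one]$ for all $h\in H$.

Let $\Ss_m(\wt H)$ consist of the direct summands of finite sums of translates of $\one_m$. The germ of each of its objects is a sum of copies of $[\one]$. On a sum of translates of $\one_m$, the stabilizer of any $g\in G$ in $\wt H\times C_k$ acts on the fibre by a sum of characters. So the kernel and the image of every morphism are direct summands. Thus $\Ss_m(\wt H)$ is the subrepresentation generated by $\one_m$.

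The next proposition is an analogue of the Clifford--Mackey reduction.

\begin{prop}\label{p1}
Let $H$ and $\wt H$ be arbitrary, and let $\BB$ be a subquotient of $\VV(\wt H)$ with a non-zero functional. There is a germ $W$ with $\End W=\dc$ which has the following properties. The group
$$\wt J=\{(\gamma,\varphi)\mid\gamma\in\overline H,\ \varphi:W\xrightarrow{\sim}\gamma W\},\qquad(\gamma,\varphi)(\gamma',\varphi')=(\gamma\gamma',\gamma(\varphi')\varphi),$$
is a smooth central extension of a closed subgroup $J$, and $\BB$ contains a subrepresentation $G$-equivalent to $\Ss_m(\wt J)$ for some $m\geq1$.
\end{prop}
\begin{proof}
Write $\BB=\ad/\ad'$. By lemma~\ref{l2}, after a translation there is a non-zero functional $\omega$ on $\ad$ that kills $\ad'$ and factors through germs. The germs of objects of $\ad$ form an abelian category $[\ad]$ of finite length, on which $\omega$ is exact. Choose a simple object $W=[E_W]$ of $[\ad]$ with $\omega(W)\ne0$. Then $\End W=\dc$. We may assume that $E_W\in\ad$ has level $m\ge1$ and support $HC_m$.

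The map $\sigma(c)=(c,[\theta_c])$ is a section of $\wt J$ over $\overline H\cap C_m$. So $J$ is open in $\overline H$, and hence closed. The section is invariant, because any given $\varphi$ commutes with $\theta_c$ for $c$ close to $1$.

Let $\WW\subset\ad$ consist of the objects $E$ such that every germ $[gE]$, $g\in G$, is a sum of germs $\gamma W$ with $\gamma\in\overline H$. It contains $E_W$. The germs $\gamma W$ are simple in $[\ad]$, so $\WW$ is a subrepresentation closed under subobjects and quotients in $\ad$. Every non-zero object of $\WW$ has a translate on which $\omega$ is non-zero, so it does not lie in $\ad'$. By the definition of morphisms in a Serre quotient, $\WW\to\BB$ is fully faithful.

Define $\Phi:\WW\to\VV(\wt J)$ by
$$(\Phi E)(g)=\Hom_\GG(W,[gE]).$$
Here $(\gamma,\varphi)$ acts by $f\mapsto\gamma(f)\varphi$, and $c\in C_k$ acts by $f\mapsto[g(\theta_c)]f$ when $E$ has level $k$. The functor $\Phi$ commutes with $G$. It is exact and faithful, since all the germs $[gE]$ are semisimple with constituents $\gamma W$.

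We show that $\Phi$ is full. Let $\psi:\Phi E\to\Phi F$ commute with $\wt J$ and $C_k$. The simple germs $\gamma^{-1}W$, $\gamma\in J\backslash\overline H$, are pairwise non-isomorphic. So for each $g$ there is a unique morphism $f^g:[gE]\to[gF]$ such that $\gamma(f^g)$ induces $\psi(\gamma g)$ for all $\gamma\in\overline H$. Uniqueness gives
$$f^{hg}=h(f^g)\quad(h\in H),\qquad f^{gc}\,[g(\theta_c)]=[g(\theta_c)]\,f^g\quad(c\in C_k).$$
These equalities say that the linear maps $f^g:E(g)\to F(g)$ commute with $\wt H$ and with $C_k$. So they form a morphism $f$, and $\Phi f=\psi$.

Finally, $\Phi E_W$ has level $m$ and support $JC_m$. Its fibre at $1$ is spanned by $\mathrm{id}_W$, and $\sigma(c)\cdot\mathrm{id}_W=[\theta_c]=\mathrm{id}_W\cdot c$. Hence $\Phi E_W\simeq\one_m$, and the image of $\Phi$ contains $\Ss_m(\wt J)$.
\end{proof}

\section{Irreducible actions of the group $GL_d(K)$}\label{s3}

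\subsection{Almost parabolic subgroups}

\begin{defin}
A closed subgroup of $G$ is \emph{almost parabolic} if it is conjugate to a subgroup $H$ with $N\subset H\subset Q$, for some standard parabolic subgroup $Q=LN$, such that for all large $m$:
\begin{itemize}
\item[(a)] $Q'_m\subset H$;
\item[(b)] $H_mQ_j$ has finite index in $Q_m$ for every $j\ge m$;
\item[(c)] there is $z\in H\cap L$ such that $z^rxz^{-r}\to1$ as $r\to+\infty$, for all $x\in N^-$.
\end{itemize}
\end{defin}

If (a) and (b) hold for one $m\ge1$, they hold for all larger $m$. Parabolic subgroups are almost parabolic, and so are open subgroups (take $Q=G$). If $\bar K$ has characteristic zero, then $Q_m/Q_j$ has no proper subgroup of finite index, and (a), (b) just say that $H$ is open in $Q$.

\begin{prop}\label{p2}
Let $\wt H$ be a smooth extension of an almost parabolic subgroup $H$.
\begin{enumerate}
\item For large $m$ the category $\Ss_m(\wt H)$ is irreducible and does not depend on $m$. We denote it by $\Ss(\wt H)$.
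\item If $H=Q$ is standard parabolic, every object of level $0$ with germ $[\one]$ lies in $\Ss(\wt H)$.
\item Every homomorphic section over $H_m$ is invariant. Up to $G$-equivalence, $\Ss(\wt H)$ depends only on the conjugacy class of the pair formed by $H$ and the class of $\wt H$ in $H^2(H,\dc^*)$.
\end{enumerate}
\end{prop}
\begin{proof}
Left translation by $\gamma$ is a $G$-equivalence from $\VV(\wt H)$ to the category induced from the conjugate extension. It takes $\gamma\one_m$ to an object with germ $[\one]$. So we may assume that $H$ itself satisfies (a)--(c). Fix $k$ such that $\one_k$ is defined.

\emph{Claim. Let $E$ have level $j\ge0$ and germ $[\one]$. For large $l$ and all $c\in C_j$, the restriction of $E$ to $HC_lN_j^-c$ lies in $\Ss_k(\wt H)$.}

Since $E\simeq cE$, it is enough to take $c=1$. Conjugation by $z$ is a linear map, so by (c) there is $r$ with $N_j^-\subset z^{-r}C_kz^r$. The object $F=z^{-r}\one_k$ carries a right action of $z^{-r}C_kz^r$ and has germ $[\one]$. For large $l$ there is an isomorphism between the restrictions of $E$ and $F$ to $HC_l$ which commutes with $C_l$. An element $x\in N_j^-$ acts on both objects and normalizes $C_l$, so it transports this isomorphism to $HxC_l$. Choosing one $x$ for each double coset, we see that $E$ and $F$ have isomorphic restrictions to $HC_lN_j^-$. This proves the claim.

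If finitely many of the sets in the claim cover the support of $E$, then $E$ is a summand of the sum of its restrictions, and $E\in\Ss_k(\wt H)$. This gives assertion~2, since $G=\bigcup_wQN_0^-w$, where $w$ runs over the permutation matrices.

Now take $E=\one_m$ with $m$ large. We have $C_m=Q_mN_m^-$. By (b), $Q_m$ is a finite union of cosets $H_mQ_lc$. We may take $c\in L_m$, and then $c$ normalizes $N_m^-$. So finitely many sets $HC_lN_m^-c$ cover $HC_m$, and $\Ss_m(\wt H)=\Ss_k(\wt H)$ for all $k\ge m$. Any non-zero object of this category has a translate whose germ contains $[\one]$. That translate has some $\one_k$ as a summand. Assertion~1 follows.

By (a) and (b), the image of $H\cap T_m$ in $T_m/T_{m+1}\simeq\bar K^d$ has finite index. So the second part of lemma~\ref{l1} applies to $H_m$. The ratio of two sections is a character of $H_m$. For large $k$ it is trivial on $Q'_k$, so its restriction to $H_k$ factors through a subgroup of the abelian group $Q/Q'$. This restriction therefore extends to a character of $H$. Hence both sections are invariant. Twisting the left action by this character, or by its inverse, is a $G$-autoequivalence of $\VV(\wt H)$ that takes one version of $\one_k$ to the other. This proves assertion~3.
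\end{proof}

\subsection{Subgroups with a covering property}

The next lemma extracts elementary matrices from a subgroup, in the manner of Borevich's work on subgroups containing the diagonal matrices~\cite{Bo}. What matters is that the bounds depend neither on $l$ nor on the index.

\begin{lem}\label{l3}
Let $1\le k\le l$. Let $C_l\subset M\subset C_k$ be a subgroup containing a subgroup of finite index of $B_k$. For $i\ne j$ let $f(i,j)$ be the least $f$ with $u_{ij}(t^f\oo)\subset M$.
\begin{enumerate}
\item We have $U_{3k}\subset M$. There is $s$ with $v(s-1)=3k$ and $\delta_i(s)\in M$ for all $i$.
\item Every $g\in M\cap C_{3k}$ equals $bu$, where $u\in U_{3k}$ and $b\in C_{3k}$ is lower triangular with $v(b_{ij})\ge f(i,j)-5k$ for $i>j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ be the group of those $s$ for which all $\delta_i(s)$ lie in $M$. It has finite index in $1+t^k\oo$ and contains $1+t^l\oo$. For $j\ge k$, the residues of $(s-1)/t^j$ with $s\in\Sigma\cap(1+t^j\oo)$ form a subgroup $A_j$ of finite index in $\bar K$. In particular $A_j\neq0$.

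The products $aa'$ with $a\in A_k$, $a'\in A_j$ generate $\bar K$ additively. Otherwise a non-trivial additive character $\psi$ would kill them all, and $a\mapsto\psi(a\,\cdot)$ would embed the infinite group $A_k$ into the dual of the finite group $\bar K/A_j$. By successive approximation, the ring generated by $\Sigma$ contains $t^{2k}\oo$.

The group $\{x\mid u_{ij}(x)\in M\}$ is a module over this ring. Hence
\begin{equation}\label{ideal}
u_{ij}(x)\in M\quad\Longrightarrow\quad f(i,j)\le v(x)+2k.
\end{equation}
For $i<j$ this group has finite index in $t^k\oo$, so it contains an element of valuation $k$. Assertion~1 follows.

Let $g=bu$ be the Gauss decomposition. By assertion~1 we have $b\in M$. Fix $i>j$ and $s\in\Sigma$ with $v(s-1)=k$. Let $e_i$ be the $i$-th basis column and $\eta$ the $j$-th row of $b^{-1}$, so that $\eta e_i=0$. Then $M$ contains the matrices
\begin{align*}
p&=b\,\delta_j(s)\,b^{-1}=1+(s-1)(be_j)\eta,\\
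p'&=\delta_i(s)^{-1}p\,\delta_i(s)\,p^{-1}=1-(1-s^{-1})^2b_{ij}\,e_i\eta,\\
p''&=\delta_j(s)^{-1}p'\,\delta_j(s)\,p'^{-1}=u_{ij}\big(-(1-s^{-1})^2(s-1)\,b_{ij}/b_{jj}\big).
\end{align*}
Now~\eqref{ideal} gives $f(i,j)\le v(b_{ij})+5k$.
\end{proof}

The hypothesis of the next proposition is a local form of presyndeticity, a notion from topological dynamics~\cite{Z}. Over a locally compact field every subgroup would satisfy it.

\begin{prop}\label{p3}
Let $H\subset G$ be a closed subgroup and $k\ge1$. Suppose that for every $l\ge k$ the group $C_k$ is covered by finitely many sets $HC_l\gamma$ with $\gamma\in G$. Then $H$ is almost parabolic.
\end{prop}
\begin{proof}
Put $M(l)=H_kC_l$. These groups decrease as $l$ grows, and their intersection is $H_k$.

\emph{Step 1. For each $l$ there is $\kappa_l\in C_0$ such that $M(l)$ contains a subgroup of finite index of $\kappa_lB_k\kappa_l^{-1}$.}

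The finitely many sets $C_k\cap HC_l\gamma$ are right invariant under some $C_j$. The group $C_k/C_j$ is nilpotent, hence amenable. Let $\mu$ be a right invariant finitely additive probability measure on all its subsets. One of our sets has positive measure. Multiplying it on the right by the inverse of one of its elements, we obtain a set
$$Y=C_k\cap HC_lh,\qquad h\in H,\qquad\mu(Y)>0.$$
Let $\Gamma=C_k\cap hC_kh^{-1}$. For $x\in\Gamma$ the set $C_k\cap HC_lxh=Y\cdot h^{-1}xh$ has measure $\mu(Y)$. The sets attached to $x$ and $x'$ are disjoint unless $x'x^{-1}\in M(l)$. So $M(l)\cap\Gamma$ has index at most $1/\mu(Y)$ in $\Gamma$.

Write $h=\kappa_l\diag(t^{\lambda_1},\dots,t^{\lambda_d})\kappa'$ with $\kappa_l,\kappa'\in C_0$ and $\lambda_1\le\dots\le\lambda_d$. Then $\Gamma\supset\kappa_lB_k\kappa_l^{-1}$, as required.

\emph{Step 2. Approximation by parabolic subgroups.}

Apply lemma~\ref{l3} to $M'(l)=\kappa_l^{-1}M(l)\kappa_l$, and call the resulting function $f_l$. From now on $l$ runs over a subsequence along which each $f_l(i,j)$ either is bounded or tends to infinity. The bounded pairs include all pairs with $i<j$. They form a transitive relation, since $[u_{ij}(x),u_{jr}(y)]=u_{ir}(xy)$ for $i\ne r$. So they are the off-diagonal positions of a standard parabolic subgroup $Q$.

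By lemmas~\ref{l1} and~\ref{l3}, there are $m\ge3k$ and $r_l\to\infty$ such that
\begin{equation}\label{approx}
Q'_m\subset M'(l),\qquad M'(l)\cap C_{3k}\subset Q_0C_{r_l}.
\end{equation}
Since $Q_m=Q'_mT_m$, the group $M'(l)$ also contains a subgroup of finite index of $Q_m$.

\emph{Step 3. Passage to the limit.}

Let $l'\ge l$ be large and put $\kappa=\kappa_{l'}^{-1}\kappa_l$. For all $i\le j$ the group $M'(l')$ contains a matrix $1+xe_{ij}$ with $v(x)=3k$. Since $M(l')\subset M(l)$, formula~\eqref{approx} shows that $\kappa^{-1}e_{ij}\kappa$ preserves the standard flag of $Q$ modulo $t^r$, where $r=r_l-3k$. A direct summand of $(\oo/t^r)^d$ that is stable under all $e_{ij}$, $i\le j$, is spanned by an initial segment of the basis. Hence $\kappa\in Q_0C_r$.

Thus the cosets $\kappa_lQ_0$ form a Cauchy sequence. After conjugating $H$ by an element of $C_0$, we may assume that they converge to $Q_0$. Fix $j\ge m$. Take $l\ge j$ with $r_l\ge j$ and $\kappa_l\in C_jQ_0$. Since $M(j)\supset M(l)C_j$, step~2 gives
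$$H_m\subset Q_0C_j,\qquad Q'_m\subset M(j),\qquad[Q_m:Q_m\cap M(j)]<\infty.$$
As $j$ is arbitrary, the first two inclusions give $Q'_m\subset H_m\subset Q$. Then $Q_m\cap M(j)=H_mQ_j$. So (a) and (b) hold.

For $h\in H$ and large $j$ we have $hU_jh^{-1}\subset H_m\subset Q$. So the image of the standard flag under $h^{-1}$ is stable under all strictly upper triangular matrices, and must be the standard flag. Hence $H\subset Q$.

\emph{Step 4. A contracting element.}

We may assume that $Q\ne G$. Cover $N_k^-$ by finitely many sets $HC_{k+1}\gamma$. For each $\gamma$ define a rational map $F_\gamma$ from $N^-$ to itself by $Qx\gamma^{-1}=QF_\gamma(x)$. Write $x=1+t^ky$, and express the entries of $F_\gamma(x)-1$ as ratios of polynomials in the entries of $y$.

The Gauss valuation of a polynomial is the least valuation of its coefficients. Since $\bar K$ is infinite, we can choose an integral $y$ at which every non-zero numerator and denominator takes a value whose valuation is its Gauss valuation. For this $y$ write $x=hc\gamma$, with $h\in H$, $c\in C_{k+1}$ and one of our elements $\gamma$.

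Then $F_\gamma(x)\in N^-_{k+1}$. So the entries of $F_\gamma-1$ have Gauss valuation at least $k+1$. By the quotient rule, their partial derivatives with respect to $y$ have valuation at least $k+1$ at the chosen point. Hence the Jacobian matrix of $F_\gamma$ with respect to the entries of $x$ is divisible by $t$ at this point.

Right translations by $x$ and $c^{-1}$ are automorphisms of the flag scheme over $\oo$. So right translation by $h=x\gamma^{-1}c^{-1}$ has differential divisible by $t$ at the base point of $Q\backslash G$. This differential is $\Ad(h^{-1})$ acting on $\mathrm{Lie}\,G/\mathrm{Lie}\,Q$. All its eigenvalues therefore have positive valuation.

These are also the eigenvalues of $\Ad(h)$ on the dual space $\mathrm{Lie}\,N$. So $h^ruh^{-r}\to1$ for all $u\in N$. As $N_m\subset H$, we get $N\subset H$. The component $z\in L$ of $h^{-1}$ then lies in $H$, and $\Ad(z)$ has the same eigenvalues on $\mathrm{Lie}\,N^-$. This proves (c).
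\end{proof}

\subsection{The classification}

\begin{Th}\label{t1}
Let $d\ge1$. The rule $\wt H\mapsto\Ss(\wt H)$ gives a bijection between
\begin{itemize}
\item conjugacy classes of pairs formed by an almost parabolic subgroup $H\subset GL_d(K)$ and the class of a smooth extension in $H^2(H,\dc^*)$;
\item $G$-equivalence classes of irreducible realizable actions of $GL_d(K)$.
\end{itemize}
Up to isomorphism, the functionals $\omega$ on $\Ss(\wt H)$ with $\End(\omega)=\dc$ are the functors $\omega_g(E)=E(g)$, one for each coset $Hg$. The stabilizer of $\omega_1$ is $H$, and the associated central extension is $\wt H$.
\end{Th}
\begin{proof}
The rule is well defined by proposition~\ref{p2}.

Let $\BB$ be irreducible and realizable. Some fibre functor is a non-zero functional on it. By proposition~\ref{p1}, $\BB\simeq\Ss_k(\wt J)$ for a smooth extension of a closed subgroup $J$ and some $k\ge1$. Irreducibility gives $\Ss_l(\wt J)=\Ss_k(\wt J)$ for all $l\ge k$. So the support $JC_k$ of $\one_k$ is covered by finitely many sets $JC_l\gamma$. By proposition~\ref{p3}, $J$ is almost parabolic. This proves surjectivity.

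The germs of objects of $\Ss(\wt H)$ form a category equivalent to $\Vect$. So by lemma~\ref{l2} every functional is a direct sum of the functors $\omega_g$, and $\End(\omega_g)=\dc$. Since $H$ is closed, the action of $R$ distinguishes different cosets $Hg$. We have $\omega_g\circ\gamma=\omega_{g\gamma}$. The isomorphisms $\omega_1\to\omega_h$ are given by the elements of $\wt H$ over $h$, compatibly with products. This proves the last assertions. They recover the pair from the action up to conjugacy, which proves injectivity.
\end{proof}

\section{Langlands correspondence for two-dimensional local fields}\label{s4}

From now on $d=2n$, and $P$ is the standard parabolic subgroup with $n$ blocks of size $2$.

\subsection{Central extensions attached to the Weil group}

As in~\cite{O1}, let $W_K$ be the image of the reciprocity map $K_2(K)\to\mathrm{Gal}(K^{\rm ab}/K)$. By a \emph{character of $W_K$} we mean the product of an unramified character and a character of the Galois group of a finite abelian extension of $K$. We regard it as a character $\chi$ of $K_2(K)$. For large $m$ it satisfies
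\begin{equation}\label{cond}
\chi(\{1+t^m\oo,K^*\})=1.
\end{equation}
Indeed, an unramified character factors through the tame symbol. For a finite abelian extension, $1+t^m\oo$ consists of norms when $m$ is large. The projection formula then applies, because the reciprocity map of the extension kills norms~\cite{Ka}.

Let $A$ be a local ring. Restrict the Steinberg extension of $SL(A)$ to $SL_2(A)$ and form the semidirect product with $\delta_1(A^*)$. This gives a central extension of $GL_2(A)$ by $K_2(A)$. It is functorial in $A$ and has a canonical section over $\delta_1(A^*)$. For $A=K$, the commutator of lifts of $\delta_1(x)$ and $\delta_2(y)$ is $\{y,x\}$, see~\cite[\S2.2]{O1}.

Let $\chi=(\chi_1,\dots,\chi_n)$ be an ordered tuple of characters of $W_K$. Push out this extension of the $i$-th block of $P$ by $\chi_i$ and pull it back to $P$. Let $\wt P_\chi$ be the Baer sum over $i$, and put $\VV_\chi=\VV(\wt P_\chi)$. When $\chi_i$ is unramified with Frobenius value $q^{-a_i}$, this is Osipov's category $\VV_a$, by~\cite[Prop.~3 and \S4.3]{O1}.

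Let $I=(I_1,\dots,I_n)$ be an ordered partition of $\{1,\dots,2n\}$ into unordered pairs $I_i=\{j_i,k_i\}$. Define a bicharacter of $T$ by
$$c_{\chi,I}(g,h)=\prod_{i=1}^n\chi_i\big(\{h_{j_i},g_{k_i}\}\{h_{k_i},g_{j_i}\}\big).$$
For $j\ne k$ we have
\begin{equation}\label{pairs}
c_{\chi,I}(\delta_j(x),\delta_k(y))=
\begin{cases}
\chi_i(\{y,x\})&\text{if }\{j,k\}=I_i,\\
1&\text{if $\{j,k\}$ is not a pair of $I$.}
\end{cases}
\end{equation}
The commutator of $\wt P_\chi$ on $T$ is $c_{\chi,I^0}$, where $I^0_i=\{2i-1,2i\}$.

\begin{prop}\label{p4}
The extension $\wt P_\chi$ is smooth.
\end{prop}
\begin{proof}
It is enough to treat $n=1$. For a local ring with infinite residue field, $K_2$ is generated by symbols of units, subject only to bimultiplicativity and the Steinberg relation~\cite{vdK,NS}. So by~\eqref{cond} the character induced by $\chi$ on $K_2(\oo)$ factors through $K_2(\oo/t^m)$. Over $GL_2(\oo)$ our extension is therefore pulled back from $GL_2(\oo/t^m)$. This gives a section $\sigma$ over $C_m$ which commutes with conjugation by $GL_2(\oo)$. It agrees with the canonical section on $\delta_1(1+t^m\oo)$.

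Since $GL_2(\oo)$ and $h=\delta_1(t)$ generate $GL_2(K)$, it remains to consider $h$. The map $c\mapsto\wt h\sigma(c)\wt h^{-1}\sigma(hch^{-1})^{-1}$ is a character of $C_{m+1}$. It is trivial on $\delta_1(1+t^{m+1}\oo)$. By lemma~\ref{l1} it is trivial on $SL_2(K)\cap C_k$ for large $k$. Hence it is trivial on $C_k$.
\end{proof}

\subsection{Finite-dimensional representations of congruence subgroups}

The germs of $\VV_\chi$ are given by arbitrary finite-dimensional representations of the groups $P_m$, with no continuity assumption. We need the following rigidity statement. The idea of building a finite-dimensional algebra from root subgroups comes from the theory of abstract homomorphisms~\cite{BT,Ra}.

\begin{prop}\label{p5}
Let $V$ be a finite-dimensional complex space. Every homomorphism $r:P_m\to GL(V)$ agrees on some $P_k$ with a homomorphism $P\to GL(V)$.
\end{prop}
\begin{proof}
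We may increase $m$ freely. Let $(i,j)$ run over the off-diagonal positions of $P$. The commuting operators $r(u_{ij}(x))$, $x\in t^m\oo$, have finitely many eigencharacters, and $T_m$ permutes them. Some $\delta_i(s)$ with $s\ne1$ fixes them all, so they are trivial on $(s-1)t^m\oo$. After increasing $m$, all these operators are unipotent.

The maps $\ell_{ij}(x)=\log r(u_{ij}(x))$ are additive. Increasing $m$ again, we may assume that the complex span $\mathfrak n_{ij}$ of $\ell_{ij}(t^k\oo)$ is the same for all $k\ge m$.

For $y\in t^m\oo$, the operator $\Ad r(\delta_i(1+y))-1$ on $\mathfrak n_{ij}$ takes $\ell_{ij}(x)$ to $\ell_{ij}(yx)$. It depends additively and multiplicatively on $y$. For $y\ne0$ it is surjective, hence invertible. Passing to fractions, we obtain a ring homomorphism
$$\phi:K\longrightarrow\prod_{(i,j)}\End\mathfrak n_{ij},\qquad\text{with}\qquad\ell_{ij}(x)=\phi(x/t^m)\,\ell_{ij}(t^m).$$
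Let $A$ be the complex span of $\phi(K)$. It is a finite-dimensional commutative algebra. We allow $A=0$, which always happens if $K$ has positive characteristic.

The element $\phi(t)^{-1}$ is a polynomial in $\phi(t)$. So each additive group $\phi(t^k\oo)$ spans $A$, and is therefore Zariski dense in $A$. By the Gauss decomposition, $\phi(P'_{2m})$ is Zariski dense in the connected complex algebraic group $P'(A)$.

Let $\Omega\subset P'(A)$ be the Zariski open set where the leading principal minors are invertible. The operator $r(u_{ij}(x))=\exp\ell_{ij}(x)$ is a polynomial function of $\phi(x)$. By lemma~\ref{l1} there is a regular map $f:\Omega\to GL(V)$ with $r=f\circ\phi$ on $P'_{2m}$. The Zariski closure of $(\phi,r)(P'_{2m})$ is an algebraic subgroup of $P'(A)\times GL(V)$, and over $\Omega$ it is the graph of $f$. So it projects isomorphically onto $P'(A)$. Thus $f$ extends to an algebraic representation of $P'(A)$.

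Write $P=P'\rtimes D$, where $D=\prod_i\delta_{2i-1}(K^*)$. Let $Z$ be the Zariski closure of $(\phi,r)(D_{2m})$ in $D(A)\times GL(V)$. It is commutative and projects onto $D(A)$. By density, every $(a,w)\in Z$ satisfies
\begin{equation}\label{inter}
wf(g)w^{-1}=f(aga^{-1})\qquad(g\in P'(A)).
\end{equation}
Let $\Lambda$ be the commutative algebra spanned by those $w$ for which $(1,w)\in Z$. Then $Z\cdot(1\times\Lambda^*)$ is an abelian extension of $D(A)$ by the divisible group $\Lambda^*$, and its elements satisfy~\eqref{inter}.

The pullback of this extension to $D$ has the splitting $r$ over $D_{2m}$. By divisibility the splitting extends to $D$. Together with $f\circ\phi$ it defines, by~\eqref{inter}, a representation of $P$. This representation agrees with $r$ on $P_{2m}=P'_{2m}D_{2m}$.
\end{proof}

\subsection{The irreducible constituent of the principal series}

Put $\Ss_\chi=\Ss(\wt P_\chi)\subset\VV_\chi$. For unramified $\chi$ we define it by the canonical splitting over $P_0$ used in~\cite{O1}. This is allowed by assertion~3 of proposition~\ref{p2}.

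\begin{Th}\label{t2}
Let $\chi$ be an ordered tuple of $n$ characters of $W_K$.
\begin{enumerate}
\item The subrepresentation $\Ss_\chi$ is irreducible. For unramified $\chi$ it is generated by the spherical object of~\cite[Theorem~2]{O1}. For $n=1$ it is the one-dimensional $2$-vector space with the action attached to $\chi$ by class field theory.
\item Every subquotient of $\VV_\chi$ with a non-zero functional contains a subrepresentation $G$-equivalent to $\Ss_\chi$. This applies to every non-zero subrepresentation. Up to $G$-equivalence, $\Ss_\chi$ is thus the only irreducible subquotient with a non-zero functional.
\item If $\Ss_{\chi'}$ is $G$-equivalent to a subquotient of $\VV_\chi$, then $\chi'=\chi$ as ordered tuples. In particular, the actions $\Ss_\chi$ are pairwise inequivalent, and so are the actions $\VV_\chi$.
\end{enumerate}
\end{Th}
\begin{proof}
Irreducibility follows from propositions~\ref{p2} and~\ref{p4}. The spherical object of~\cite{O1} has level $0$ and a one-dimensional fibre at $1$, on which $P_0$ acts trivially through the canonical splitting. By proposition~\ref{p2} it lies in $\Ss_\chi$, and so it generates $\Ss_\chi$.

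For $n=1$ we have $P=G$, and $E\mapsto E(1)$ is an equivalence $\Ss_\chi\to\Vect$. The left action identifies $(\gamma E)(1)=E(\gamma)$ with the tensor product of $E(1)$ and the line defined by the fibre of $\wt P_\chi$ over $\gamma$. This proves assertion~1.

For assertion~2, apply proposition~\ref{p1}. By proposition~\ref{p2}, it suffices to show that $\wt J\simeq\wt P_\chi$ as extensions of $P$. Write $W=[E]$ and let $\sigma$ be an invariant section of $\wt P_\chi$. The formula $r(c)w=\sigma(c)wc^{-1}$ defines a representation of some $P_m$ on $E(1)$. By proposition~\ref{p5}, after increasing $m$ we can extend $r$ to $P$.

For $\wt p\in\wt P_\chi$ define
$$\varphi_{\wt p}:E(1)\longrightarrow E(p)=(pE)(1),\qquad w\longmapsto\wt p\cdot r(p)^{-1}w.$$
For $c\in P$ close to $1$, invariance of $\sigma$ gives
$$\sigma(c)\,\varphi_{\wt p}(w)\,(p^{-1}cp)^{-1}=\wt p\cdot r(p^{-1}cp)\,r(p)^{-1}w=\varphi_{\wt p}(r(c)w).$$
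So $\varphi_{\wt p}$ is an isomorphism $W\to pW$. For a morphism of germs $\varphi$, the linear map underlying $p(\varphi)$ is $\wt p\,\varphi\,\wt p^{-1}$. Hence $p(\varphi_{\wt p'})\varphi_{\wt p}=\varphi_{\wt p\wt p'}$. Thus $\wt p\mapsto(p,\varphi_{\wt p})$ is the required isomorphism.

In assertion~3 we get $\Ss_{\chi'}\simeq\Ss_\chi$ from assertion~2. By theorem~\ref{t1}, the two extensions are conjugate by an element normalizing $P$. This element lies in $P$, so the extensions are isomorphic. Hence $c_{\chi,I^0}=c_{\chi',I^0}$, and~\eqref{pairs} gives $\chi=\chi'$.
\end{proof}

\begin{nt}
For $n\ge2$ the functional cannot be omitted from the first sentence of assertion~2. The set $P\backslash G/C_m$ is infinite for $m\geq1$, so the quotient of $\VV_\chi$ by the objects of bounded fibre dimension is non-zero. Every germ is the germ of such an object. So by lemma~\ref{l2} this quotient has no non-zero functional. Nor does it contain $\Ss_\chi$: the endomorphism ring of $\one_m$ is commutative, whereas the subrepresentation of the quotient formed by objects that are sums of $C_0$-translates of $\one_k$ on each double coset, for some $k$, has every object isomorphic to $F\oplus F$. That subrepresentation is a non-zero subquotient of $\VV_\chi$, and the assertion about $\Ss_\chi$ is meant for it. We do not classify the subquotients without functionals.
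\end{nt}

\subsection{Characters and the correspondence}

The following definition is modelled on the $2$-character of Ganter and Kapranov~\cite{GK}. We keep the contributions of the fixed points as a formal sum.

\begin{defin}
A \emph{weight} of an action on $\BB$ is a $T$-invariant isomorphism class of functionals $\omega$ with $\End(\omega)=\dc$. Let $c_\omega$ be the commutator of the associated central extension of $T$. If there are finitely many weights, the \emph{character} of $\BB$ is the formal sum $\ch\BB=\sum_\omega[c_\omega]$.
\end{defin}

For a representation $\rho=\chi_1\oplus\dots\oplus\chi_n$ of $W_K$ put
$$\ch\rho=\sum_I[c_{\chi,I}].$$
The sum is over all $(2n)!/2^n$ ordered partitions into pairs, so it does not depend on the order of the $\chi_i$. Let $\Pi(\rho)$ be the set of equivalence classes of irreducible realizable actions $\BB$ of $GL_{2n}(K)$ with $\ch\BB=\ch\rho$.

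\begin{Th}\label{t3}
Let $\rho$ be a sum of $n$ characters of $W_K$, in which the distinct characters have multiplicities $m_1,\dots,m_r$. The set $\Pi(\rho)$ consists exactly of the actions $\Ss_\chi$, where $\chi$ runs over the orderings of the summands of $\rho$. It has $n!/(m_1!\cdots m_r!)$ elements. The sets attached to non-isomorphic representations $\rho$ are disjoint.
\end{Th}
\begin{proof}
By theorem~\ref{t1}, the weights of $\Ss_\chi$ are the $T$-fixed points of $P\backslash G$. These are the coordinate flags, which correspond to the partitions $I$. The commutator at such a point is $c_{\chi,I}$. So $\ch\Ss_\chi=\ch\rho$.

Conversely, suppose that $\Ss(\wt H)$ has character $\ch\rho$. It has a weight, so after conjugation $T\subset H$. A parabolic subgroup containing $T$ is conjugate to a standard one by a permutation matrix. So we may assume that $T\subset H\subset Q$ and $Q'_m\subset H$. Conjugating the root subgroups by $T$, we get $H=Q$.

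If $Q$ has blocks of sizes $d_i$, there are $(2n)!/\prod d_i!$ weights. So $\prod d_i!=2^n$. Then no $d_i$ exceeds $2$, and $n$ of them equal $2$. Hence $H=P$.

The commutator of $\wt H$ on $T$ is one of the $c_{\chi,I}$. It is invariant under the transpositions $(2i-1,2i)$, since these lie in $P$. Suppose that $\chi_i\ne1$ and that $I_i=\{j,k\}$ is not a block of $P$. Let $j'$ be the other index in the block of $j$. The transposition $(j,j')$ takes $\{j,k\}$ to $\{j',k\}$, which is not a pair of $I$. This contradicts~\eqref{pairs}. So all the pairs with $\chi_i\neq1$ are blocks, and after reordering $\chi$ the commutator is $c_{\chi,I^0}$.

It remains to see that a central extension of $P$ is determined by its commutator on $T$. For any group $\Gamma$ we have $H^2(\Gamma,\dc^*)=\Hom(H_2(\Gamma,\dz),\dc^*)$, and $H_2(T,\dz)=\Lambda^2T$. So we need $H_2(T,\dz)\to H_2(P,\dz)$ to be surjective. For $GL_2(K)$ this follows from~\cite[Prop.~1]{O1}: an extension is determined by its restriction to $\delta_1(K^*)$ and by the commutators of lifts of $\delta_1(x)$ and $\delta_2(y)$. The diagonal subgroup also surjects onto $H_1(GL_2(K),\dz)$. The K\"unneth formula then gives surjectivity for $L=GL_2(K)^n$. Finally, over an infinite field the inclusion $L\subset P$ induces an isomorphism on integral homology~\cite[\S1]{NS}.

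Hence $\wt H\simeq\wt P_\chi$. The number of elements and the disjointness follow from assertion~3 of theorem~\ref{t2}.
\end{proof}

\subsection{Osipov's hypothesis}

The hypothesis in~\cite[\S4.4]{O1} says that every smooth spherical action of $GL_{2n}(K)$ is a subquotient of some $\VV_a$. Sphericity is made precise there only for $n=1$ and one-dimensional categories. In that case it means that a simple object is equivariant for three specified subgroups. The first part of the next theorem shows that the existence of a non-zero equivariant object cannot suffice in general, whichever subgroups are chosen. The second part gives the exact condition.

\begin{Th}\label{t4}
Let $n\ge1$ and $G=GL_{2n}(K)$.
\begin{enumerate}
\item Let $Q\ne P$ be a standard parabolic subgroup, for example $Q=B$. The action on $\Ss(Q\times\dc^*)$ is smooth and irreducible, and has a non-zero $G$-equivariant object. It is not a subquotient of any $\VV_\chi$. For $n\ge2$, no action on a one-dimensional $2$-vector space is a subquotient of any $\VV_\chi$.
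\item Let $\BB$ be an irreducible action with a non-zero functional. It is a subquotient of some $\VV_a$ if and only if it is realizable and $\ch\BB=\ch\rho$ for an unramified semisimple $n$-dimensional representation $\rho$ of $W_K$. In this case the ordered tuple $(q^{-a_1},\dots,q^{-a_n})$ is unique, and $\BB$ is $G$-equivalent to the subrepresentation of $\VV_a$ generated by the spherical object.
\end{enumerate}
\end{Th}
\begin{proof}
The constant family $E(g)=\dc$ is $G$-equivariant. By proposition~\ref{p2} it lies in the irreducible category $\Ss(Q\times\dc^*)$.

Each action in assertion~1 is irreducible and has a functional with scalar endomorphisms whose stabilizer, $Q$ or $G$, is not conjugate to $P$. By theorem~\ref{t1} it is not equivalent to any $\Ss_\chi$. So by theorem~\ref{t2} it is not a subquotient of any $\VV_\chi$.

Assertion~2 is the combination of theorems~\ref{t2} and~\ref{t3}.
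\end{proof}

Thus the hypothesis holds if the spherical actions are defined to be the members of the packets $\Pi(\rho)$ with $\rho$ unramified. Among irreducible actions with a non-zero functional, it fails for every wider definition.

\begin{thebibliography}{99}

\bibitem{BT} A.~Borel, J.~Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. (2) 97 (1973), 499--571.

\bibitem{Bo} Z.\,I.~Borevich, \emph{A description of the subgroups of the general linear group that contain the group of diagonal matrices}, Zap. Nauchn. Sem. LOMI 64 (1976), 12--29.

\bibitem{GaK} D.~Gaitsgory, D.~Kazhdan, \emph{Representations of algebraic groups over a 2-dimensional local field}, Geom. Funct. Anal. 14 (2004), 535--574.

\bibitem{GK} N.~Ganter, M.~Kapranov, \emph{Representation and character theory in 2-categories}, Adv. Math. 217 (2008), 2268--2300.

\bibitem{vdK} W.~van der Kallen, \emph{The $K_2$ of rings with many units}, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 473--515.

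\bibitem{K} M.~Kapranov, \emph{Analogies between the Langlands correspondence and topological quantum field theory}, in: Functional analysis on the eve of the 21st century, Vol.~1, Progr. Math. 131, Birkh\"auser, 1995, 119--151.

\bibitem{Ka} K.~Kato, \emph{A generalization of local class field theory by using $K$-groups.~I}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 26 (1979), 303--376.

\bibitem{MZ} X.~Ma, J.~Zhu, \emph{The principal series 2-representation for $GL_n\times GL_n$ over a 2-dimensional local field}, arXiv:2608.15623.

\bibitem{NS} Yu.\,P.~Nesterenko, A.\,A.~Suslin, \emph{Homology of the full linear group over a local ring, and Milnor's $K$-theory}, Math. USSR-Izv. 34 (1990), 121--145.

\bibitem{O1} D.\,V.~Osipov, \emph{The unramified two-dimensional Langlands correspondence}, Izv. Math. 77 (2013), 714--741; arXiv:1210.3780.

\bibitem{O2} D.\,V.~Osipov, \emph{Noncommutative reciprocity laws on algebraic surfaces: the case of tame ramification}, Sb. Math. 204 (2013), 1797--1810.

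\bibitem{Ra} I.\,A.~Rapinchuk, \emph{Linear representations of Chevalley groups over commutative rings}, Proc. Lond. Math. Soc. (3) 102 (2011), 951--983.

\bibitem{Z} A.~Zucker, \emph{Maximally highly proximal flows}, Ergodic Theory Dynam. Systems 41 (2021), 2220--2240.

\end{thebibliography}

\end{document}
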